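# The Newton polytope of a holonomic sequence of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Garoufalidis states that the Newton polytopes of a sequence of Laurent polynomials are eventually quasi-linear when the sequence satisfies a linear recursion with constant coefficients. We remove the hypothesis of constant coefficients. For $q$-holonomic sequences over $\mathbb Q(q)$, the same conclusion holds. For arbitrary holonomic sequences it holds outside a set of indices of density zero, with a power saving. Finiteness of that set for all holonomic sequences is equivalent to a positive answer to a question of Rubel. As an application, the degree of the colored HOMFLYPT polynomial of a knot in the variable $x=q^N$ is eventually quasi-linear in the color.

## 1. Introduction

### 1.1. Constant versus variable coefficients

Linear recursions enter Quantum Topology in two ways. Twisting a knot with a fixed color gives recursions with constant coefficients. Varying the color $n$ of a fixed knot gives coefficients that are polynomials in $q^n$. In Enumerative Combinatorics, the coefficients are typically polynomials in $n$.

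Garoufalidis [Ga1, Thm. 1.3] described the Newton polytopes of the solutions in the first situation. His statement uses the word "holonomic", but the proof concerns constant coefficients and relies on the roots of the characteristic polynomial. Our purpose is to treat the other two situations, where no such roots are available.

Let $K$ be a field of characteristic zero and write $x=(x_1,\dots,x_r)$. Put either $u_n=n$, or $u_n=q^n$ where $q\in K^*$ is not a root of unity.

**Definition 1.1.** A sequence $R_n\in K[x^{\pm1}]$, $n\in\mathbb N$, is *holonomic* (if $u_n=n$) or *$q$-holonomic* (if $u_n=q^n$) when
$$\sum_{k=0}^d c_k(u_n,x)R_{n+k}=0 \tag{1}$$
for all large $n$, with $c_k\in K[u,x^{\pm1}]$ not all zero.

Both classes are well known to be closed under sums and products. Writing $L$ for the shift $n\mapsto n+1$, we encode (1) by the operator
$$P=\sum_{\beta,k}c_{\beta,k}(u)\,x^\beta L^k .$$
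Let $\Delta\subset\mathbb R^r\times\mathbb R$ be the convex hull of $\operatorname{supp}P=\{(\beta,k):c_{\beta,k}\neq0\}$. Call an edge $E$ of $\Delta$ *slanted* if $k$ is not constant on it. A slanted edge has

- a *height*, the difference between the values of $k$ at its endpoints;
- a *velocity* $\mu_E\in\mathbb Q^r$, the vector for which $\beta+k\mu_E$ is constant on $E$;
- an *edge operator* $P_E=\sum_{(\beta,k)\in E}c_{\beta,k}(u)L^k$.

### 1.2. The sequence of Newton polytopes

**Definition 1.2.** A *line* of *velocity* $\mu$ is a map $v(n)=n\mu+\eta$ with $\mu,\eta\in\mathbb Q^r$. A sequence of polytopes $\Pi_n$ is *quasi-linear* of period $M$ if, on each residue class modulo $M$, it is the convex hull of the values of a fixed finite (possibly empty) set of lines.

A subset of $\mathbb N$ is *sparse* if, for some $\delta>0$, it has $O(T^{1-\delta})$ elements in every interval of $T$ consecutive integers, uniformly in the interval.

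**Theorem 1.1.** *Let $R_n\in K[x^{\pm1}]$ be holonomic or $q$-holonomic, with Newton polytope $N_n$. There is a quasi-linear sequence $\Pi_n$ with the following properties.*

*(a) $N_n\subset\Pi_n$ for all large $n$.*

*(b) The exceptional set $\mathcal E=\{n:N_n\ne\Pi_n\}$ is sparse.*

*(c) Up to a finite set, $\mathcal E$ is the zero set of a holonomic (resp. $q$-holonomic) sequence of elements of $K$.*

*(d) The velocities of the lines defining $\Pi_n$ are velocities of slanted edges of $\Delta$, and the period can be chosen to depend only on the edge operators.*

The period is specified in Section 2.1. Chen–Li–Sam [CLS] proved that the lattice point count of a polytope whose vertices are rational functions of $n$ is eventually a quasi-polynomial. This gives the following.

**Corollary 1.3.** For large $n\notin\mathcal E$, the number of lattice points of $N_n$ agrees with a quasi-polynomial.

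### 1.3. The behavior of the exceptional set

**Theorem 1.2.** *The set $\mathcal E$ is finite in each of the following cases.*

*(a) $K=\mathbb Q(q)$, with $q$ an indeterminate, and $R_n$ is any $q$-holonomic sequence.*

*(b) The coefficients $c_{\beta,k}(u)$ at the endpoints of the slanted edges are constants or, in the $q$-holonomic case, monomials in $u$.*

*(c) Every slanted edge has height one. In this case the period is $1$.*

Constant coefficient recursions are a special case of (b), so we recover [Ga1, Thm. 1.3]. Case (b) places no condition on the other coefficients. For example, it covers $R_{n+2}=(n+x_1+x_2)R_{n+1}+R_n$.

We do not prove that $\mathcal E$ is finite for every holonomic sequence. The next theorem identifies the obstacle exactly.

**Theorem 1.3.** *For a given field $K$, the following are equivalent.*

*(i) For every $r$, the Newton polytopes of every holonomic sequence in $K[x^{\pm1}]$ are eventually quasi-linear.*

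*(ii) The zero set of every holonomic sequence in $K$ is eventually periodic.*

Whether (ii) holds is a question of Rubel [Ru], which to our knowledge is open. Bézivin [Bz] and Methfessel [Me] proved it up to a set of density zero, and Bell–Burris–Yeats [BBY] proved it under hypotheses on the extreme coefficients of the recursion. These results on scalar sequences are the models for Theorems 1.1(b) and 1.2(b).

**Remark 1.4.** The passage from one variable to several in [Ga1] asserts that the facet normals of $N_n$ lie in a fixed finite set. This already fails for $R_n=1+x_1^n+x_2$. Our proof is independent of [Ga1], and so it also repairs that step.

**Remark 1.5.** Characteristic zero is needed. Over $\mathbb F_p$, the lowest exponent of $(1+x)^n-1$ is the largest power of $p$ dividing $n$, which is not quasi-linear outside any set of density zero. It is also necessary to regard $q$ as a scalar: as a polynomial in $(x,q)$, the product $\prod_{j=0}^{n-1}(1-q^jx)$ has a Newton polygon with $2n$ vertices.

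### 1.4. Application in Quantum Topology

Let $W_{\mathcal K}(h_n)\in\mathbb Q(q)[x^{\pm1}]$ be the HOMFLYPT polynomial of a framed oriented knot $\mathcal K$, colored by one row of $n$ boxes. It is nonzero, since it specializes to the colored Jones polynomial. It is $q$-holonomic by Garoufalidis–Lauda–Lê [GLL, Cor. 1.2], so Theorem 1.2(a) applies.

**Corollary 1.6.** For every knot $\mathcal K$, the highest and lowest exponents of $x$ in $W_{\mathcal K}(h_n)$ are quasi-polynomials in $n$ of degree at most one, for all large $n$.

Van der Veen [vdV] gave bounds for these exponents. The corollary complements the theorem of [Ga2] on the degree in $q$, which is quasi-quadratic.

## 2. Proof of Theorem 1.1

We first show that certain coefficient sequences of $R_n$ rarely vanish. We then show that finitely many of them control the whole support.

We may assume that $K$ is algebraically closed. Indeed, a $K$-valued sequence satisfying a recursion over $\overline K$ satisfies one over $K$, by expanding the coefficients in a $K$-basis.

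### 2.1. Difference modules and the period

Let $F=K(u)$, with the automorphism $\sigma(u)=u+1$ or $\sigma(u)=qu$. Let $D=F[L^{\pm1}]$, with $Lf=\sigma(f)L$. This is a principal left ideal domain.

Let $\mathcal S$ be the space of *germs*, that is, $K$-valued sequences modulo eventually zero ones. The $u_n$ are distinct, so $\mathcal S$ is a $D$-module.

For a $D$-module $W$ and a root of unity $\zeta$, let $W(\zeta)$ be the same $F$-space with $L$ replaced by $\zeta L$. If $W$ consists of germs, then $\zeta^nW\cong W(\zeta)$.

**Lemma 2.1.** If $0<m=\dim_FW<\infty$ and $W(\zeta)\cong W$, then $\zeta^m=1$.

*Proof.* Taking top exterior powers gives $f\in F^*$ with $\sigma(f)/f=\zeta^m$. The value of $\sigma(f)/f$ at $u=\infty$ is $1$ in the holonomic case and a power of $q$ in the $q$-holonomic case. The only power of $q$ that is a root of unity is $1$. ∎

For a slanted edge $E$, let $\mathcal W_E$ be the finite set of composition factors of $D/DP_E$. Let $G_E$ be the set of roots of unity $\zeta$ such that $W(\zeta)\cong W'$ for some $W,W'\in\mathcal W_E$. It is finite by Lemma 2.1. We define $M$ to be the least positive integer such that
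$$\zeta^M=1\quad\text{for all }\zeta\in\bigcup_E G_E. \tag{2}$$

A $D$-module has *type $E$* if it is finite-dimensional over $F$ and its composition factors have the form $W(\zeta)$ with $W\in\mathcal W_E$ and $\zeta^M=1$. This property passes to subquotients and extensions. A germ $a$ has type $E$ if $Da$ does.

Fix a residue class $\rho$ modulo $M$.

**Lemma 2.2.** Let $a\ne0$ be a germ of type $E$ supported on the class $\rho$. Then $a$ does not vanish on any infinite arithmetic progression contained in that class.

*Proof.* Suppose that $a_n=0$ for all large $n\equiv\rho'\pmod b$, where $M\mid b$ and $\rho'\equiv\rho\pmod M$. Then
$$\sum_{\xi^b=1}\xi^{n-\rho'}a_n=0$$
for large $n$. The terms with $\xi^M=1$ add up to $Ma_n$. Hence
$$Da\subset\sum_{\xi^b=1,\ \xi^M\ne1}\xi^nDa .$$
Comparing composition factors gives $W'(\zeta')\cong W(\zeta\xi)$, where $W,W'\in\mathcal W_E$, $\zeta^M=\zeta'^M=1$ and $\xi^M\neq1$. Thus $\zeta\xi/\zeta'\in G_E$, contradicting (2). ∎

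### 2.2. Holonomic sequences and their zeros

The next lemma is a quantitative version of the Bézivin–Methfessel theorem. Its pigeonhole argument is in the spirit of Bell–Ghioca–Tucker [BGT].

**Lemma 2.3.** For $a$ as in Lemma 2.2, the set $\{n\equiv\rho \pmod M: a_n=0\}$ is sparse.

*Proof.* Let $m\geq1$ be the least order of a recursion for $a$. Then $a,La,\dots,L^{m-1}a$ are independent over $F$. Put $Y_n=(a_n,\dots,a_{n+m-1})^{\mathsf T}$. There are a polynomial $p$, a polynomial matrix $G$ and an integer $n_0$ such that
$$p(u_n)Y_{n+1}=G(u_n)Y_n,\qquad p(u_n)\neq0\qquad(n\geq n_0).$$
Iterating, we get row vectors $w_h\in K[u]^m$ of degree $O(h)$ with
$$p(u_n)\cdots p(u_{n+h-1})\,a_{n+h}=w_h(u_n)Y_n\qquad(n\ge n_0,\ h\geq0). \tag{3}$$
Up to a factor in $F^*$, $w_h$ is the coordinate vector of $L^ha$.

For a finite set $H\subset\mathbb N$ containing $0$, put
$$V_H=\sum_{h\in H}F\,L^ha,\qquad Z_H=\{n\ge n_0:\ n\equiv\rho \ (\mathrm{mod}\ M),\ a_{n+h}=0\text{ for all }h\in H\}.$$

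*Claim.* If $L^bV_H\subset V_H$ for a positive multiple $b$ of $M$, then $|Z_H|=O(\max H)$, with a constant depending only on $a$.

To see this, choose a maximal independent family among the rows $w_h$, $h\in H$, and a nonzero maximal minor $g(u)$ of that family. Then $\deg g=O(\max H)$. For every $j\ge0$ we have $L^{jb}a\in V_H$. By Cramer's rule, $g\,w_{jb}$ is therefore a $K[u]$-linear combination of the chosen rows.

If $n\in Z_H$ and $g(u_n)\ne0$, then (3) gives $a_{n+jb}=0$ for all $j\geq 0$, contrary to Lemma 2.2. So $|Z_H|\le\deg g$, which proves the claim.

Now let $I$ be an interval of $T$ integers with $|Z_{\{0\}}\cap I|=\varepsilon_0T>0$. Put $\varepsilon_{j+1}=\varepsilon_j^2/16$. Starting from $H_0=\{0\}$, we construct sets $H_j$ with
$$|Z_{H_j}\cap I|\ge\varepsilon_jT,\qquad \dim V_{H_j}>j,\qquad\max H_j\le4j/\varepsilon_j .$$

If $\varepsilon_jT<2$, stop. Otherwise there are at least $\varepsilon_jT/2$ gaps between consecutive elements of $Z_{H_j}\cap I$, and at most $\varepsilon_jT/4$ of them exceed $4/\varepsilon_j$. Hence some gap $b\le4/\varepsilon_j$, necessarily a multiple of $M$, occurs at least $\varepsilon_{j+1}T$ times.

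If $L^bV_{H_j}\subset V_{H_j}$, stop; the claim then gives $\varepsilon_jT=O(1/\varepsilon_j)$. Otherwise $H_{j+1}=H_j\cup(H_j+b)$ has the required properties.

The construction stops at some $j<m$, and in either case $\varepsilon_j^2T=O(1)$. Since $\varepsilon_j=16(\varepsilon_0/16)^{2^j}$, we obtain $\varepsilon_0=O(T^{-\delta})$ with $\delta=2^{-m}$. ∎

### 2.3. The coefficients along a line

Let $R'_n=R_n$ for $n\equiv\rho\pmod M$, and $R'_n=0$ otherwise. For $\mu,\eta\in\mathbb Q^r$, define a germ by
$$a^{\mu,\eta}_n=\operatorname{coeff}(R'_n,x^{n\mu+\eta}).$$
The coefficient is zero when the exponent is not integral. Call the line $n\mu+\eta$ *good* if $a^{\mu,\eta}$ is a nonzero germ of type $E$ for some slanted edge $E$ of velocity $\mu$. Lemma 2.3 applies to the germ of every good line.

Let $\Lambda\subset\mathbb Q^r$ be a lattice containing $\mathbb Z^r$, let $C$ be a pointed rational polyhedral cone, and put $\Gamma=C\cap\Lambda$. Order $\Lambda$ by $\eta\le\eta'$ if $\eta'-\eta\in\Gamma$. The monoid $\Gamma$ is finitely generated, by Gordan's lemma. For finite $\Phi\subset\Lambda$, pointedness and Dickson's lemma give:

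- **(F1)** Only finitely many elements of $\Phi+\Gamma$ lie below a given element of $\Lambda$.
- **(F2)** A subset of $\Phi+\Gamma$ has finitely many minimal elements, and each of its elements lies above one of them.

**Lemma 2.4.** Let $\mu,\eta\in\Lambda$. Suppose that

1. the set $\{\beta+k\mu:(\beta,k)\in\operatorname{supp}P\}$ has a least element $\theta$;
2. the germ $a^{\mu,\eta}$ is nonzero;
3. the germ $a^{\mu,\eta-\gamma}$ is zero for all but finitely many $\gamma\in\Gamma$.

Then the line $n\mu+\eta$ is good.

*Proof.* Let $\mathcal D=D[\Gamma]$ be the monoid ring, in which the $x^\gamma$ are central. Let $\mathfrak m$ be the ideal generated by the $x^\gamma$ with $\gamma\ne0$. The ring $\mathcal D$ acts on germs of $K[\Lambda]$-valued sequences. The germ $S_n=x^{-n\mu}R_n$ is annihilated by
$$\widetilde P=\sum c_{\beta,k}(u)\,x^{\beta+k\mu-\theta}L^k\in\mathcal D .$$

Choose a linear form $\omega$ that is positive on $C\setminus\{0\}$. The points of $\operatorname{supp}P$ with $\beta+k\mu=\theta$ are those minimizing $\omega\cdot(\beta+k\mu)$. So they span a face of $\Delta$, which is either a vertex or a slanted edge $E$ of velocity $\mu$. Accordingly, the image $\overline P$ of $\widetilde P$ in $\mathcal D/\mathfrak m=D$ is either a unit or $P_E$.

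Put
$$S'_n=x^{-n\mu}R'_n=\frac1M\sum_{\zeta^M=1}\zeta^{n-\rho}S_n,\qquad X=\sum_{\zeta^M=1}\mathcal D\cdot(\zeta^nS),\qquad X'=\mathcal DS'\subset X .$$
The module $X/\mathfrak mX$ is a quotient of $\bigoplus_{\zeta^M=1}(D/D\overline P)(\zeta)$. Each $\mathfrak m^jX/\mathfrak m^{j+1}X$ is a quotient of a finite sum of copies of $X/\mathfrak mX$. Hence, for every $l$, the module $X/\mathfrak m^lX$ is zero in the vertex case and has type $E$ in the edge case.

Taking the coefficient of $x^\eta$ is a $D$-linear map $\varphi:X'\to\mathcal S$, and $\varphi(x^\gamma S')=a^{\mu,\eta-\gamma}$. Since $C$ is pointed, any given monomial lies outside $\mathfrak m^j$ for large $j$. Hypothesis 3 therefore gives $\varphi(\mathfrak m^jX')=0$ for some $j$.

Both $\mathcal D$ and its Rees ring $\bigoplus_i\mathfrak m^i$ are quotients of polynomial rings over $D$ in finitely many central variables. They are thus left Noetherian, and the Artin–Rees lemma holds with its usual proof. It gives an $l$ with
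$$X'\cap\mathfrak m^lX\subset\mathfrak m^jX'.$$
Consequently $\varphi(X')$ is a subquotient of $X/\mathfrak m^lX$. It contains $a^{\mu,\eta}\neq0$. So the vertex case does not occur, and $a^{\mu,\eta}$ has type $E$. ∎

### 2.4. Walks on the support

Assume that $R'$ is not eventually zero. By (1), the forward shifts of the germ $R$ span a space of dimension at most $d$ over $K(u,x)$. Hence $R,L^MR,\dots,L^{dM}R$ are dependent, and $R$ is annihilated by a nonzero operator
$$Q=\sum_{(\beta,k)\in A}b_{\beta,k}(u)\,x^\beta L^k,\qquad 0\neq b_{\beta,k}\in K[u],$$
with $A\subset\mathbb Z^r\times\{0,M,\dots,dM\}$ finite. Since $Q$ involves only powers of $L^M$, it also annihilates $R'$. In particular, at least two values of $k$ occur in $A$.

Call $\omega\in\mathbb R^r$ *generic* if its coordinates are independent over $\mathbb Q$. For such $\omega$, form the usual Newton polygon of $Q$, namely the lower convex hull of the points $(k,\omega\cdot\beta)$ for $(\beta,k)\in A$. Its vertices come from unique points
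$$(\beta_0,k_0),\dots,(\beta_s,k_s)\in A,\qquad k_0>\dots>k_s,\quad s\ge1 .$$
For $1\le i\le s$, define $\mu_i\in\mathbb Q^r$ by
$$\beta_{i-1}+k_{i-1}\mu_i=\beta_i+k_i\mu_i . \tag{4}$$
By convexity, $\omega\cdot\mu_1<\dots<\omega\cdot\mu_s$. Also, for $(\beta,k)\in A$,
$$\omega\cdot(\beta+k\mu_i)\ge\omega\cdot(\beta_i+k_i\mu_i),\quad\text{with equality only if }k_i\le k\le k_{i-1}. \tag{5}$$

Let $\theta_i$ be the element of $\{\beta+k\mu_i:(\beta,k)\in\operatorname{supp}P\}$ at which $\omega$ is least. Let $C$ be the cone generated by

- the vectors $\mu_{i+1}-\mu_i$, for $1\le i<s$;
- the vectors $\beta+k\mu_i-\beta_i-k_i\mu_i$, for $(\beta,k)\in A$ and $1\le i\le s$;
- the vectors $\beta+k\mu_i-\theta_i$, for $(\beta,k)\in\operatorname{supp}P$ and $1\le i\le s$.

The form $\omega$ is positive on every nonzero generator, so $C$ is pointed. Put $\Lambda=\mathbb Z^r+\sum_i\mathbb Z\mu_i$ and $\Gamma=\Gamma_\omega=C\cap\Lambda$. Hypothesis 1 of Lemma 2.4 holds for every $\mu_i$.

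The construction depends on $\omega$ only through choices of points in the finite sets $A$ and $\operatorname{supp}P$. Therefore *only finitely many monoids $\Gamma_\omega$ occur*.

For a set $\mathcal L$ of lines, write $\mathcal L(n)=\{v(n):v\in\mathcal L\}$.

**Proposition 2.5.** There is a finite set $\mathcal L$ of good lines such that $\operatorname{supp}R'_n\subset\mathcal L(n)+\Gamma$ for all large $n$.

*Proof.* Choose $n_1\geq dM$ such that, for all $n\ge n_1-dM$, we have $(QR')_n=0$ and every $b_{\beta,k}(u_n)$ is nonzero. Put
$$\Sigma=\{(\alpha,n):\alpha\in\operatorname{supp}R'_n\},\qquad \Phi_i=\{\alpha-n\mu_i:(\alpha,n)\in\Sigma,\ n<n_1\}.$$
The sets $\Phi_1,\dots,\Phi_s$ are finite.

*Step 1: walks.* Let $0\le i\le s$ and $(\alpha,n)\in\Sigma$ with $n\ge n_1$. The coefficient of $x^{\alpha+\beta_i}$ in $(QR')_{n-k_i}$ is zero, and the term $(\beta_i,k_i)$ of $Q$ makes a nonzero contribution to it. Some other term must contribute too. Thus
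$$(\alpha+\beta_i-\beta,\ n+k-k_i)\in\Sigma\quad\text{for some }(\beta,k)\in A\setminus\{(\beta_i,k_i)\}.$$
Call the passage to such a point an *$i$-step*. An *$i$-walk* takes $i$-steps for as long as $n\ge n_1$.

An $i$-step subtracts $\beta+k\mu-\beta_i-k_i\mu$ from $\alpha-n\mu$. From (4), (5) and the definition of $C$ we obtain:

- **(W1)** If $i<s$, an $i$-step weakly decreases $\alpha-n\mu_{i+1}$. Hence, if an $i$-walk from $(\alpha,n)$ terminates, then $\alpha\in n\mu_{i+1}+\Phi_{i+1}+\Gamma$.
- **(W2)** If $i\ge1$, an $i$-step weakly decreases $\alpha-n\mu_i$. If it leaves this vector unchanged, it strictly increases $n$.
- **(W3)** An $s$-step never decreases $n$. Hence no $s$-walk starting with $n\ge n_1$ terminates.

We prove by induction on $i=0,\dots,s$ that there is a finite set $\mathcal L_i$ of good lines, with velocities among $\mu_1,\dots,\mu_i$, such that for large $n$
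$$\operatorname{supp}R'_n\subset\bigl(\mathcal L_i(n)+\Gamma\bigr)\cup\bigl(n\mu_{i+1}+\Phi_{i+1}+\Gamma\bigr). \tag{6}$$
The second set is omitted when $i=s$, and that case is the proposition.

*Step 2: the case $i=0$.* A $0$-step never increases $n$. If it fixes $n$, it strictly decreases $\omega\cdot\alpha$. Since each $R'_n$ has finite support, every $0$-walk terminates. By (W1), (6) holds with $\mathcal L_0=\emptyset$.

*Step 3: the new lines.* Assume (6) for $i-1$ and all $n\geq n_2$. Write $\mu=\mu_i$ and put
$$J_n=\mathcal L_{i-1}(n)-n\mu+\Gamma,\qquad J=\bigcup_nJ_n .$$
We have $J+\Gamma=J$. Also $J_n\subset J_{n+1}$, because $\mu-\mu_j\in\Gamma$ for $j<i$. The induction hypothesis reads
$$\alpha-n\mu\in J_n\cup(\Phi_i+\Gamma)\qquad\text{for }(\alpha,n)\in\Sigma,\ n\ge n_2. \tag{7}$$

Let
$$B=\{\eta\in\Lambda\setminus J:\ a^{\mu,\eta}\neq0\text{ in }\mathcal S\}.$$
By (7), $B\subset\Phi_i+\Gamma$. By (F2), its set $B_0$ of minimal elements is finite, and $B\subset B_0+\Gamma$. If $\eta\in B_0$ and $0\ne\gamma\in\Gamma$, then $\eta-\gamma$ lies in neither $J$ nor $B$. Thus
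$$a^{\mu,\eta-\gamma}=0\qquad(\eta\in B_0,\ 0\neq\gamma\in\Gamma). \tag{8}$$
By Lemma 2.4, the lines $n\mu+\eta$ with $\eta\in B_0$ are good. Adjoin them to $\mathcal L_{i-1}$ to form $\mathcal L_i$.

Put $J'=J\cup(B_0+\Gamma)$. The set $\Lambda\setminus J'$ is closed downwards, and $a^{\mu,\eta}=0$ for every $\eta$ in it.

*Step 4: the remaining points.* By (F2), $J\cap(\Phi_i+\Gamma)\subset J_n$ for all large $n$. Take such an $n\ge\max(n_1,n_2)$, and take $(\alpha,n)\in\Sigma$ with $\alpha\notin\mathcal L_i(n)+\Gamma$. Then $\alpha-n\mu$ lies in neither $J_n$ nor $B_0+\Gamma$. By (7) it lies in $\Phi_i+\Gamma$, so it does not lie in $J$. Hence $\alpha-n\mu\notin J'$.

Suppose that an $i$-walk $(\alpha^{(t)},n^{(t)})$ from $(\alpha,n)$ is infinite. By (W2), the vectors $\eta^{(t)}=\alpha^{(t)}-n^{(t)}\mu$ weakly decrease, so they stay outside $J'$.

They take only finitely many values. Indeed, $\Sigma$ has finitely many points with second coordinate below $n_2$. At all other points of the walk, (7) gives $\eta^{(t)}\in\Phi_i+\Gamma$, and (F1) applies.

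So $\eta^{(t)}$ is eventually equal to some $\eta\notin J'$. From then on $n^{(t)}$ strictly increases, by (W2). Thus $a^{\mu,\eta}$ has infinitely many nonzero terms, a contradiction.

Every $i$-walk from $(\alpha,n)$ therefore terminates. If $i<s$, (W1) places $\alpha$ in the second set of (6). If $i=s$, (W3) shows that no such $\alpha$ exists. This completes the induction. ∎

### 2.5. Proof of Theorem 1.1

Fix $\rho$. If $R'$ is eventually zero, let $\mathcal L^\rho=\emptyset$. Otherwise, apply Proposition 2.5 once for each of the finitely many monoids $\Gamma_\omega$, and let $\mathcal L^\rho$ be the union of the resulting sets of lines.

Since $\omega\ge0$ on $\Gamma_\omega$, there is an $n_3$, independent of $\omega$, such that
$$\omega\cdot\alpha\ge\min_{v\in\mathcal L^\rho}\omega\cdot v(n)$$
for all generic $\omega$, all $n\ge n_3$ and all $\alpha\in\operatorname{supp}R'_n$. By continuity this holds for all $\omega\in\mathbb R^r$. Hence $N_n\subset\operatorname{conv}\mathcal L^\rho(n)$ for large $n\equiv\rho\pmod M$.

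For each $v\in\mathcal L^\rho$, the real numbers $n$ for which $v(n)$ is a vertex of $\operatorname{conv}\mathcal L^\rho(n)$ form a semialgebraic set. So $v(n)$ is a vertex either for all large $n$ or for no large $n$. Discard the lines of the second kind, and define $\Pi_n=\operatorname{conv}\mathcal L^\rho(n)$ for $n\equiv\rho\pmod M$. This proves (a). Part (d) follows from (2) and the definition of a good line.

For large $n\equiv\rho\pmod M$, equality $N_n=\Pi_n$ holds exactly when
$$f_n:=\prod_{v\in\mathcal L^\rho}\operatorname{coeff}(R_n,x^{v(n)})\neq0 . \tag{9}$$
By Lemma 2.3, each factor has a sparse set of zeros in the class $\rho$. This proves (b).

Finally, let $\rho$ vary. The sequence $f$ is a sum of products of germs of good lines and indicator functions of residue classes. It is therefore holonomic (resp. $q$-holonomic), which proves (c). ∎

## 3. Proof of Theorems 1.2 and 1.3

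### 3.1. Two theorems of Skolem–Mahler–Lech type

A sparse set that is eventually periodic is finite. We obtain periodicity from the following published results.

**Theorem 3.1** ([Ga2, Thm. 1.1(a)]). *The order at $q=0$ of a $q$-holonomic sequence of nonzero elements of $\mathbb Q(q)$ is eventually a quasi-polynomial of degree at most two.*

**Theorem 3.2** ([Be]). *Let $\tau$ be an automorphism of an affine variety over a field of characteristic zero. For a point $y$ and a closed subvariety $Z$, the set $\{n\in\mathbb N:\tau^n(y)\in Z\}$ is eventually periodic.*

The use of Theorem 3.2 for recursions with variable coefficients follows ideas of [BBY] and [Wi].

### 3.2. Proof of Theorem 1.2

(a) Let $f_n\in\mathbb Q(q)$ be the sequence (9). By induction on its recursion, $f_n$ is a quotient of polynomials in $q$ of degree $O(n^2)$. So there is a positive integer $\kappa$ such that $\operatorname{ord}_qf_n<\kappa n^2$ for all large $n$ with $f_n\neq0$.

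The sequence $f_n+q^{\kappa n^2}$ is $q$-holonomic. For large $n$ it is nonzero, and its order equals $\kappa n^2$ exactly when $f_n=0$. Apply Theorem 3.1, after changing finitely many terms if necessary. It shows that the zero set of $f$ is eventually periodic. Being sparse, it is finite.

(b) Let $\mathcal A=K[u]$ in the holonomic case and $\mathcal A=K[u^{\pm1}]$ in the $q$-holonomic case. Let $a$ be the germ of a line in $\mathcal L^\rho$. It suffices to show that the zero set of $a$ is eventually periodic.

This line was obtained from Lemma 2.4, and we keep the notation of that proof. Put
$$U=\mathcal D/(\mathcal D\widetilde P+\mathfrak m^l),\qquad \widehat U=\bigoplus_{\zeta^M=1}U(\zeta).$$
The module $X/\mathfrak m^lX$ is a quotient of $\widehat U$. So $a$ lies in the image of a $D$-linear map from a submodule of $\widehat U$ to $\mathcal S$.

Every nonzero element of $D$ acts surjectively on $\mathcal S$, since an inhomogeneous recursion can be solved forwards from a large index. All left ideals of $D$ are principal, so $\mathcal S$ is an injective module by Baer's criterion. The map therefore extends to $\psi:\widehat U\to\mathcal S$.

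Let $e<e'$ be the values of $k$ at the endpoints of $E$, and let $\Gamma_l$ be the finite set of $\gamma\in\Gamma$ with $x^\gamma\notin\mathfrak m^l$. The $x^\gamma$, $\gamma\in\Gamma_l$, form a $D$-basis of $\mathcal D/\mathfrak m^l$. Right multiplication by $\widetilde P$ is triangular in this basis, with diagonal entries $P_E\neq0$. Hence $U$ has the $F$-basis
$$x^\gamma L^j,\qquad\gamma\in\Gamma_l,\quad e\le j<e'.$$

Let $U_0$ be the $\mathcal A$-span of this basis. We show by downward induction on $\gamma$ that $x^\gamma L^j\in U_0$ for all $j\in\mathbb Z$. The relations $x^\gamma L^i\widetilde P=0$ and the induction hypothesis give $x^\gamma L^iP_E\in U_0$ for all $i\in\mathbb Z$. The two extreme coefficients of $L^iP_E$ are units of $\mathcal A$, by assumption. So we can solve successively for $x^\gamma L^j$ with $j\ge e'$ and with $j<e$.

Thus $U_0$ is stable under $L^{\pm1}$. It follows that $\widehat U$ has a basis $t_1,\dots,t_\nu$ in which $L$ has a matrix $G\in\mathrm{GL}_\nu(\mathcal A)$. For large $n$, the vector $Y=(\psi(t_1),\dots,\psi(t_\nu))^{\mathsf T}$ satisfies
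$$Y_{n+1}=G(u_n)Y_n,\qquad g(u_n)a_n=w(u_n)Y_n,$$
for some nonzero $g\in K[u]$ and some row vector $w\in K[u]^\nu$.

The map $(u,Y)\mapsto(\sigma(u),G(u)Y)$ is an automorphism of $\operatorname{Spec}\mathcal A\times\mathbb A^\nu$. Theorem 3.2, applied to the subvariety $w(u)Y=0$, shows that the zero set of $a$ is eventually periodic.

(c) Each $D/DP_E$ is one-dimensional, so Lemma 2.1 gives $G_E=\{1\}$. Hence $M=1$ and $R'=R$.

Let $n\mu+\eta$ be one of the lines defining $\Pi_n$. Take the coefficient of $x^\eta$ in $\widetilde PS=0$ and use (8). This gives $P_E\,a^{\mu,\eta}=0$. A nonzero germ satisfying a first-order recursion has only finitely many zeros, so $\mathcal E$ is finite by (9). ∎

### 3.3. Proof of Theorem 1.3

Assume (ii). By Theorem 1.1(b) and (c), the set $\mathcal E$ is sparse and eventually periodic, hence finite. This gives (i).

Assume (i), and let $a_n\in K$ be holonomic. Then $R_n=1+a_nx$ is holonomic, so its degree is eventually quasi-linear. The degree is bounded, so it is eventually periodic. It equals $0$ exactly when $a_n=0$, which gives (ii). ∎

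## References

[Be] J. P. Bell, *A generalised Skolem–Mahler–Lech theorem for affine varieties*, J. London Math. Soc. (2) 73 (2006), 367–379; corrigendum, 78 (2008).

[BBY] J. P. Bell, S. N. Burris and K. Yeats, *On the set of zero coefficients of a function satisfying a linear differential equation*, arXiv:1105.6078.

[BGT] J. P. Bell, D. Ghioca and T. J. Tucker, *The dynamical Mordell–Lang problem for Noetherian spaces*, Funct. Approx. Comment. Math. 53 (2015).

[Bz] J.-P. Bézivin, *Une généralisation du théorème de Skolem–Mahler–Lech*, Quart. J. Math. Oxford 40 (1989).

[CLS] S. Chen, N. Li and S. V. Sam, *Generalized Ehrhart polynomials*, Trans. Amer. Math. Soc. 364 (2012).

[Ga1] S. Garoufalidis, *The Newton polygon of a recurrence sequence of polynomials and its role in TQFT*, arXiv:1102.1346, version dated October 24, 2012.

[Ga2] S. Garoufalidis, *The degree of a $q$-holonomic sequence is a quadratic quasi-polynomial*, Electron. J. Combin. 18 (2011); arXiv:1005.4580.

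[GLL] S. Garoufalidis, A. D. Lauda and T. T. Q. Lê, *The colored HOMFLYPT function is $q$-holonomic*, Duke Math. J. 167 (2018); arXiv:1604.08502.

[Me] C. Methfessel, *On the zeros of recurrence sequences with non-constant coefficients*, Arch. Math. 74 (2000).

[Ru] L. A. Rubel, *Some research problems about algebraic differential equations*, Trans. Amer. Math. Soc. 280 (1983).

[vdV] R. van der Veen, *The degree of the colored HOMFLY polynomial*, arXiv:1501.00123.

[Wi] M. Wibmer, *Skolem–Mahler–Lech type theorems and Picard–Vessiot theory*, arXiv:1203.1449.
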